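\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ma}{\mathfrak a}
\newcommand{\ha}{\widehat{\mathfrak a}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\Gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the weighted a priori estimate]
{A short proof of the weighted a priori estimate for water waves with contact points}
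\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ming's weighted energy estimate for two-dimensional
water waves with two fixed contact points, without gravity or surface tension.
The unknowns are recovered from the energy by local elliptic estimates in a flat
strip, and the curvature satisfies a symmetric system which needs only
unweighted commutator bounds. The weighted limits at the corners are carried by
the function spaces. We also show that the hypotheses confine the decay exponent
of the pressure to the range up to the first corner exponent. In particular,
both contact angles have to be smaller than $\pi/4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ideal fluid fills, at time $t$, the bounded region
\[
\Omega(t)=\{(X,Y):\ X_l<X<X_r,\ \mathsf b(X)<Y<\zeta(t,X)\}.
\]
The graph of $\zeta$ is the free surface $\G_t$. The graph of $\mathsf b$ is the
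bottom $\G_b$, which is fixed, smooth, and straight near its two ends.

\begin{assumption}\label{config}
For $0\le t\le T$ the two graphs meet exactly at $X=X_l$ and $X=X_r$. At these
points $\p_X\zeta=0$, and the contact angles $\om_l=\om$ and $\om_r$ lie in
$(0,\pi/2)$.
\end{assumption}

The velocity $v=\nabla\Phi$ and the pressure $P$ solve
\begin{equation}\label{WW}
\begin{cases}
\p_tv+v\cdot\nabla v=-\nabla P,\quad \nabla\cdot v=0&\text{in }\Omega(t),\\
\p_t\zeta=v_2-v_1\p_X\zeta,\quad P=0&\text{on }\G_t,\\
v\cdot n=0&\text{on }\G_b,
\end{cases}
\end{equation}
where $n$ is the outer unit normal. The Taylor coefficient is
$\ma=-\nabla_nP|_{\G_t}$.

For a smooth surface which stays away from the bottom, the local theory is well
understood; see Wu \cite{Wu1}, Lannes \cite{La}, Ambrose and Masmoudi \cite{AM},
and Shatah and Zeng \cite{SZ}. Corners arise in two ways.

One way is contact between the surface and a solid boundary. Alazard, Burq and
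Zuily \cite{ABZ} treat right angles by reflection, and de Poyferr\'e \cite{dP}
proves a priori estimates for small angles when $\ma$ is bounded below. With
surface tension, Ming and Wang \cite{MW1,MW2} obtain a priori estimates and
well-posedness, and Huang, Li and Wang \cite{HLW} consider compressible fluids.

The other way is a crest on the surface itself, where $\ma$ vanishes. Crests
with a rigid angle are studied by Kinsey and Wu \cite{KW}, Wu \cite{Wu2} and
Agrawal \cite{Ag}, and crests with a changing angle by C\'ordoba, Enciso and
Grubic \cite{CEG1,CEG2}.

\subsection{Main result of the paper}
Ming \cite{M} considers contact points at which $\ma$ vanishes. If $r$ is the
distance to a contact point and $\ga>-1$, the regime is
\[
v=O(r^{\ga+2}),\qquad P=O(r^{2\ga+4}),\qquad \ma\approx r^{2\ga+3}.
\]
The domain is the image of a strip under a conformal mapping $\cT$, and $r$
corresponds to a weight $\al$ on the strip. The energy $\cE$ measures
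$k+\frac12$ derivatives of the curvature $w$ and $k$ derivatives of its material
derivative $D_tw$. We reprove the main theorem of \cite{M}, for the same energy.

\begin{theorem}[Informal version of Theorem \ref{main}]
Let $k\ge2$ and $\ga>-1$. If a solution of finite energy satisfies
$\al^{-2\ga-3}\ma\ge a_0>0$ at $t=0$, then $\cE(t)\le\cE(0)+Ct$ and
$\al^{-2\ga-3}\ma\ge a_0/2$ for $t\le T^*$. The constants $C$ and $T^*>0$ are
determined by bounds on the initial data.
\end{theorem}

Remark \ref{compare} compares the precise statements. The proof rests on four
observations.

First, $\cE$ already contains weighted $L^2$ norms of $\cT'$, $\nabla\Phi$ and
$P$. Gaining derivatives is then a local matter and works for every weight. We
do it in a Banach algebra of functions with limits, so that the weighted limits
need no separate estimates.

Second, let $F=(v_1-iv_2)\circ\cT$. Up to a factor and to terms of lower order,
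$D_tw$ is the boundary value of the harmonic function $\Im(\cT'F'')$. A single
Dirichlet estimate thus gives the full regularity of the velocity. It replaces
Propositions 9--11 and Corollary 5 of \cite{M}.

Third, $|\cT'|\ma$ is smoother than $\ma$. The principal term of the curvature
equation therefore comes straight from the Cauchy--Riemann equations for
$\log\cT'$, and the Dirichlet--Neumann operator acts on a function without
weight. We need neither weighted estimates for this operator nor an auxiliary
problem for $\nabla^2P$.

Fourth, the Bernoulli function $P+|v|^2/2$ is harmonic and nonnegative on the
surface. This forces $2\ga+4\le\pi/(2\om_i)$ for $i=l,r$, and in that range a
sine expansion solves the two global problems that remain, those for $\p_t\cT$
and $\p_tP$.

The setting, the weights, the energy and the use of additional smoothness at the
bottom are due to \cite{M}, which takes the curvature formulation from \cite{SZ}
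and the functions $\cT''/\cT'$, $\p_t\cT/\cT'$ from \cite{SWZ}. The product
$|\cT'|\ma$ is the analogue of Wu's $A_1$ \cite{Wu1,KW}. For the tangent angle
as an unknown see \cite{AM}, for holomorphic coordinates in a strip \cite{HIT},
and for the harmonic extension of $|v|^2/2$ near a corner \cite{CEG2}. No result
of these papers is used below.

\subsection{Organization of the paper}
Section \ref{prelim} contains a linear energy estimate, the function spaces and
pointwise bounds for $\cT$. Section \ref{elliptic} gives two elliptic lemmas.
Section \ref{reform} derives the equations and estimates their coefficients.
The theorem is stated and proved in Section \ref{energy}.

\subsection{Notations}
- $S=\{z=x+iy:-\om<y<0\}$. Its upper and lower sides are again called $\G_t$ and
$\G_b$.\\
- A function on $\Omega(t)$ and its composition with $\cT$ have the same name.
From now on $\p_t$, $\nabla$, $\Delta$ refer to the variables $(t,x,y)$, and
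$\zeta_t$ is the Eulerian time derivative of $\zeta$ composed with $\cT$.\\
- $m=\ga+2$, $\ep=\ga+1>0$, $\mu=\pi/(2\om)$, and $\beta_i=\om_i/\om$ for
$i=l,r$.\\
- $N=D\tanh(\om D)$, with $D=-i\p_x$, is the Dirichlet--Neumann operator of $S$
with the Neumann condition on $\G_b$.\\
- $\|\cdot\|$ is a norm on $S$, $|\cdot|$ a norm on a boundary line, and
$(\cdot,\cdot)$ the product of $L^2(\RR)$.\\
- Constants may always depend on $k$, $\ga$, the bottom (hence on $\om,\om_r$),
and the weight and cut-off functions fixed below.

\section{Preliminaries}\label{prelim}

\subsection{A linear energy estimate}

\begin{lemma}\label{comm}
Let $0\le r\le1$, $0\le s\le\frac12$, and let $\psi$ be smooth with
$|\psi'(\xi)|\le\langle\xi\rangle^{r-1}$. For bounded $\phi$,
\[
|[\psi(D),\phi]f|_{H^s}\le C|\phi'|_{H^{5/2}}|f|_{H^{s+r-1}}.
\]
\end{lemma}

\begin{proof}
On the Fourier side the kernel of the commutator is a constant multiple of
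$\frac{\psi(\xi)-\psi(\eta)}{\xi-\eta}\widehat{\phi'}(\xi-\eta)$. By Peetre's
inequality the quotient is at most
$C\langle\xi\rangle^{-s}\langle\eta\rangle^{s+r-1}\langle\xi-\eta\rangle^{3/2}$.
Now use Young's inequality and
$|\langle\xi\rangle^{3/2}\widehat{\phi'}|_{L^1}\le C|\phi'|_{H^{5/2}}$.
\end{proof}

\begin{lemma}\label{linear}
Let the real functions $f,g$ be weakly continuous in time and solve
\begin{equation}\label{sym}
(\p_t+B\p_x)f=\rho g+r_1,\qquad(\p_t+B\p_x)g=-\rho Nf+r_2
\end{equation}
with real $B,\rho$. Suppose that $K$ bounds $f,r_1$ in $H^{1/2}$, $g,r_2$ in
$L^2$, $B,\rho$ in $L^\infty$, and $B_x,\rho_x$ in $H^{5/2}$. Then
$E=|g|_{L^2}^2+|f|_{L^2}^2+(Nf,f)$ is Lipschitz in time with constant $C(K)$.
\end{lemma}

\begin{proof}
By Lemma \ref{comm} with $r=0$, the functions $e^{\delta\p_x^2}f$ and
$e^{\delta\p_x^2}g$ solve a system of the same form, with bounds uniform in
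$0<\delta\le1$. So we may assume that $f,g$ are smooth in $x$. Put
$\Lambda=(1+N)^{1/2}$. The two terms $(\rho g,Nf)$ cancel, and
\[
\begin{split}
\tfrac12E'={}&(f,\rho g)+(\Lambda f,\Lambda r_1)+(g,r_2)\\
&+\tfrac12(B_xg,g)+\tfrac12(B_x\Lambda f,\Lambda f)-(\Lambda f,[\Lambda,B]f_x).
\end{split}
\]
Lemma \ref{comm} with $r=\frac12$, $s=0$ bounds the last term.
\end{proof}

\subsection{Weighted spaces with limits}
Fix $c_0,C_0>0$ and a smooth weight $\al(x)>0$, equal to $e^x$ for $x\le-c_0$
and to $e^{-\beta_rx}$ for $x\ge C_0$. Fix smooth cut-offs $\chi_l$, $\chi_r$
supported in these two half-lines and equal to $1$ for $x\le-c_0-1$ and
$x\ge C_0+1$ respectively. For $s\ge0$, let $\cX^s$ be the Hilbert space of
functions
\[
V=V^\circ+\chi_l(x)V_l(y)+\chi_r(x)V_r(y),\qquad
V^\circ\in H^s(S),\quad V_l,V_r\in H^s(-\om,0),
\]
with the norm of the direct sum. We call $V_l,V_r$ the limits of $V$. On a line
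the definition is the same, with constants $V_l,V_r$. We set
\[
\cX^s_p=\al^p\cX^s,\qquad\|U\|_{s,p}=\|\al^{-p}U\|_{\cX^s},\qquad
[U]_p=\|(\al^{-p}U)^\circ\|_{L^2},
\]
and write $|U|_{s,p}$ and $[U]_p$ on a line. The weighted limits of
$U\in\cX^s_p$ are the limits of $\al^{-p}U$.

The usual trace, embedding and interpolation inequalities hold, since they hold
for each summand. Let $s>1$ on $S$, or $s>\frac12$ on a line. Then
$\cX^s_p\cdot\cX^r_{p'}\subset\cX^r_{p+p'}$ for $0\le r\le s$, and $\cX^s$ is
stable under composition with a function that is smooth near the closure of the
range. To see this, subtract the limits and sum the usual product estimate over
rectangles of unit length. Finally, since $\al'/\al$ is constant near both ends,
\[
\|U\|_{s+1,p}\approx\|U\|_{0,p}+\|\nabla U\|_{s,p},\qquad
\p_x\cX^{s+1}\subset H^s,\qquad\cX^s_{p'}\subset\al^pH^s\quad(p'>p)
\]
for all $s\ge0$. We use these facts freely.

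\subsection{The conformal mapping}
Let $\cT=X+iY:S\to\Omega(t)$ be conformal and send $x=-\infty$ and $x=+\infty$
to the left and right contact points. Write
\[
\cT'=Je^{i\theta}=\al u,\qquad J>0,\qquad\p_\tau=J^{-1}\p_x,\qquad
w=\p_\tau\theta|_{\G_t}.
\]
Thus $\p_\tau$ is the arclength derivative and $w$ is the curvature. With
$\vartheta=\arctan\mathsf b'$,
\begin{equation}\label{thetax}
\theta_x=(\al w)|u|\quad\text{on }\G_t,\qquad
\theta=\vartheta(X),\quad\theta_x=\vartheta'(X)\,\al\Re u\quad\text{on }\G_b.
\end{equation}
The energy requires $u\in\cX^0$. By the Cauchy--Riemann equations, $u_l$ and
$u_r$ are multiples of $e^{iy}$ and $e^{-i\beta_ry}$, and the factors are real
because the tangents are horizontal. As in \cite{M}, the remaining translation
of $S$ is fixed at the left end:
\begin{equation}\label{normal}
u_l=e^{iy},\qquad u_r=b_r(t)e^{-i\beta_ry},\qquad b_r>0.
\end{equation}

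We recall Privalov's theorem in local form; see \cite[Chapter II]{GM}. Let
$j\in\{0,1\}$ and $0<\delta<1$, and let $\Psi$ be holomorphic in $S$ with
$\Im\Psi$ bounded and continuous on $\overline S$. Then on each rectangle of
unit length the $C^{j,\delta}$ norm of $\Psi$, modulo constants, is at most
$C|\Im\Psi|_{C^{j,\delta}(\p S)}$.

\begin{lemma}\label{map}
Suppose $[\cT']_1+b_r+|\al w|_{W^{1,\infty}}+\sup|\p_X\zeta|\le K$. Then, with
constants depending on $K$,
\[
|\theta|\le\theta_0<\pi/2,\qquad|u|+|\cT''/\cT'|\le C\qquad\text{in }\overline S.
\]
Moreover $1/|u|\le C(K,R)$ for $x\le R$, and $1/|u|\le C(K,1/b_r)$ everywhere.
\end{lemma}

\begin{proof}
The bounded harmonic function $X$ increases along both sides of $S$. The maximum
principle for $X(x+h,y)-X(x,y)$ gives $X_x\ge0$, that is, $|\theta|\le\pi/2$.
The maximum principle for $\theta$ improves this to $|\theta|\le\theta_0$.

Choose $r>1$ with $r\theta_0<\pi/2$. Then $\Re(\cT')^r\approx J^r$ is a positive
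harmonic function, so it dominates the Poisson integral of its boundary values.
On either side of $S$ this gives
\[
\int_{x_0}^{x_0+1}J^r\,dx\le CJ(x_0,-\om/2)^r\le C\al(x_0)^r.
\]
The last step uses the mean value property and the bound for $u$ in $\cX^0$. By
\eqref{thetax} and H\"older's inequality, $\theta$ is bounded in
$C^{0,\delta}(\p S)$ with $\delta=1-1/r$. Privalov's theorem for $\log\cT'$ and
the bound for $u$ on the middle line now bound $u$ in
$C^{0,\delta}(\overline S)$. By \eqref{thetax} again, $\theta$ is bounded in
$C^{1,\delta}(\p S)$, and so $\cT''/\cT'$ is bounded.

In particular $\log|u|$ is Lipschitz. Since $\|u^\circ\|_{L^2}\le K$, each point
with $x\le R$ is within distance $C(K,R)$ of a point where $|u|\ge\frac12$, and
each point with $x\ge0$ is within distance $C(K,1/b_r)$ of a point where
$|u|\ge b_r/2$. The lower bounds follow.
\end{proof}

Thus $X_x\approx\al$, and integration along horizontal lines gives
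\begin{equation}\label{dist}
J\approx\al(x)\approx d(X):=\min\{X-X_l,\,X_r-X\}\qquad\text{in }\overline S,
\end{equation}
with constants depending on $K$ and $1/b_r$.

\section{Weighted elliptic estimates in the strip}\label{elliptic}

Let $s\ge2$ and $j\in\{0,1\}$, and let $U\in C^1(\overline S)$ solve
\[
\Delta U=h\ \text{ in }S,\qquad U=f\ \text{ on }\G_t,\qquad
\p_y^jU=g\ \text{ on }\G_b.
\]
Put $\cD_{s,p}=\|h\|_{s-2,p}+|f|_{s-1/2,p}+|g|_{s-j-1/2,p}$. We use the
classical local regularity estimate \cite[Chapter 2]{LM}: the $H^s$ norm of $U$
on a rectangle is bounded by the $L^2$ norm of $U$ and the $H^{s-2}$,
$H^{s-1/2}$, $H^{s-j-1/2}$ norms of $h,f,g$, all taken on a neighborhood of the
rectangle in $\overline S$.

\begin{lemma}\label{reg}
Let $p\in\RR$ be arbitrary and $U\in\cX^0_p$. Then
\[
\|U\|_{0,p}\le C([U]_p+\|h\|_{0,p}),\qquad
\|U\|_{s,p}\le C([U]_p+\cD_{s,p}).
\]
\end{lemma}

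\begin{proof}
Let $V=\al^{-p}U$ and $\cL=\al^{-p}\Delta\al^p$. The limits of $V$ solve
$V_i''+p^2\beta_i^2V_i=(\al^{-p}h)_i$. So, up to a term bounded in $H^s$ by
$C\|h\|_{s-2,p}$, $V_i$ is a solution $W_i$ of the homogeneous equation. Put
$W=\chi_lW_l+\chi_rW_r$. Then $\cL W$ is supported in a fixed rectangle, and the
equation $\cL V=\al^{-p}h$ bounds it in $H^{-2}$ of that rectangle by
$C([U]_p+\|h\|_{0,p})$. The functions $W$ form a space of dimension four. On
this space $\cL$ is injective, because a harmonic function that vanishes for
$-c_0<x<C_0$ is zero. This bounds $W$ and proves the first estimate. It also
bounds $V_l,V_r$ in $H^s$.

By the local estimate the translates of $V$ are bounded in $H^s$ of a rectangle,
so $V_l,V_r$ satisfy the limiting boundary conditions. Hence $V^\circ$ solves a
problem for $\cL$ whose data lie in ordinary Sobolev spaces. Apply the local
estimate to $\al^pV^\circ$ on $n<x<n+1$, divide by $\al(n)^p$, and sum the
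squares over $n$.
\end{proof}

The term $[U]_p$ can be dropped for weights up to and including the first corner
exponent, if the data decay slightly faster.

\begin{lemma}\label{solve}
Let $0\le p<p'$ and $p\beta_i\le\mu$ for $i=l,r$. If $U$ is bounded, then
$\|U\|_{s,p}\le C\cD_{s,p'}$.
\end{lemma}

\begin{proof}
Decrease $p'$ slightly and subtract a lifting of the boundary data in
$\al^{p'}H^s(S)$. We may then assume $f=g=0$ and $h\in\al^{p'}H^{s-2}(S)$.
Expand $U=\sum_{n\ge1} U_n(x)\sin(n\mu y)$, with $n$ even if $j=0$ and odd if
$j=1$, and expand $h$ likewise. Since $U_n$ is bounded,
\[
U_n=-(2n\mu)^{-1}e^{-n\mu|\cdot|}*h_n.
\]
We have $\al(x')^p\le Ce^{\mu|x-x'|}\al(x)^p$. So Young's inequality gives
$|\al^{-p}U_n|_{L^2}\le C|\al^{-p}h_n|_{L^2}$, uniformly in $n\ge2$.

Consider $U_1$ for $x>0$; the other end is similar. If $p\beta_r<\mu$, Young's
inequality bounds $e^{p\beta_rx}U_1$ in $L^2$. If $p\beta_r=\mu$, then
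\[
\Big|2\mu e^{\mu x}U_1(x)+\int_\RR e^{\mu x'}h_1\,dx'\Big|
\le\int_x^\infty e^{\mu x'}|h_1|\,dx'\le C\al(x)^{p'-p}|\al^{-p'}h_1|_{L^2}.
\]
In all cases $\|U\|_{0,p}\le C\cD_{s,p'}$, and Lemma \ref{reg} applies.
\end{proof}

\section{Reformulation of the problem and preparations}\label{reform}

\subsection{The class of solutions}
Fix an integer $k\ge2$ and $\ga>-1$. The lower-order energy of \cite{M} is
\[
E_{\rm low}=[\cT']_1^2+[\zeta_t]_m^2+[\nabla\Phi]_{m+1}^2+[P]_{2m}^2
+a_l^2+a_r^2+b^2+b_r^2+b_{r2}^2.
\]
Here $a_l,a_r$ are the limits of $\al^{-m}\zeta_t$, while $b=\cos\om$ and
$b_{r2}=b_r\cos\om_r$ are those of $\Re u$ on $\G_b$. Let
$a_w=\chi_la_{w,l}+\chi_ra_{w,r}$, where $a_{w,i}$ are the limits of
$\al^{-\ga}D_tw$. We measure the solution by
\[
\cM(t)^2=|\al w|_{H^{k+1/2}}^2+|\al^{-\ga}D_tw-a_w|_{H^k}^2+E_{\rm low}
+\sup|\p_X\zeta|^2.
\]

Solutions are understood to be classical away from the corners: $\cT,v,P$ and
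their space derivatives of order at most two are $C^1$ on
$[0,T]\times\overline S$. This involves no condition as $x\to\pm\infty$.

\begin{definition}\label{class}
A solution of \eqref{WW} satisfying Assumption \ref{config} has \emph{finite
energy} if, uniformly on $[0,T]$,
\begin{equation}\label{hyp}
\al^{-1}Y_x|_{\G_t}\in H^{k+3/2}(\RR),\qquad\zeta_t\in\cX^{k+2}_m,
\end{equation}
and $\sup_{[0,T]}(\cM+1/b_r)<\infty$.
\end{definition}

The sizes of these bounds do not enter the constants of Theorem \ref{main}.

\subsection{The equations in the strip}
The functions $F=v_1-iv_2$ and $G=\p_t\cT/\cT'$ are holomorphic in $S$, and
$F\cT'=\Phi_x-i\Phi_y$. The kinematic conditions read
\begin{equation}\label{kin}
\begin{aligned}
\Im(F\cT')&=-X_x\zeta_t,&\Im G&=\Im(\overline F/\cT')&&\text{on }\G_t,\\
\Im(F\cT')&=0,&\Im G&=0&&\text{on }\G_b.
\end{aligned}
\end{equation}
Let $H=P+\frac12|F|^2$. By Euler's equation, the physical gradient of $-H$ is
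the Eulerian time derivative of $v$. Hence
\begin{gather}
\Delta H=0,\qquad H|_{\G_t}=\tfrac12|F|^2,\qquad H_y|_{\G_b}=0,\label{H}\\
\p_tF=GF'-(H_x-iH_y)/\cT',\qquad\p_t\log u=G'+G\cT''/\cT',\label{evol}
\end{gather}
where the last identity comes from $\p_t\cT=G\cT'$. On $\G_b$ the function
$e^{i\theta}F$ is real, so
$-\frac12\p_y|F|^2=\Im(\overline FF')=-\theta_x|F|^2$ there. Therefore
\begin{equation}\label{P}
\Delta P=-2|F'|^2,\qquad P|_{\G_t}=0,\qquad P_y|_{\G_b}=-\theta_x|F|^2.
\end{equation}

On $\G_t$ the material derivative is $D_t=\p_t+B\p_x$, with the real coefficient
$B=\overline F/\cT'-G$. We have $D_t\cT=\overline F$ and
$D_t\overline F=i\ma e^{i\theta}$, where $\ma=-P_y/J$. Set
\[
q=\lambda+i\nu=e^{-i\theta}\p_\tau\overline F=\overline{F'}/\cT'.
\]
Differentiating $D_t\cT=\overline F$ in $x$ gives $D_t\log\cT'=q-B_x$. It
follows that
\[
D_t\theta=\nu,\qquad[D_t,\p_\tau]=-\lambda\p_\tau,\qquad
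D_tq=-q^2-\ma w+i\ma_\tau,
\]
and then
\begin{align}
D_tw&=\nu_\tau-\lambda w,\label{Dw}\\
D_t^2w&=\ma_{\tau\tau}+\ma w^2-2\nu\lambda_\tau-4\lambda\nu_\tau
+(2\lambda^2-\nu^2)w.\label{DDw}
\end{align}

\subsection{Estimates at a fixed time}

\begin{proposition}\label{space}
If $\cM+1/b_r\le K$ at some time, then at that time
\[
\|\log u\|_{k+2,0}+\|F\|_{k+5/2,m}+\|P\|_{k+7/2,2m}\le C(K).
\]
\end{proposition}

\begin{proof}
{\bf Step 1. The mapping.} By Lemma \ref{map}, $u$ and its limits take values in
a fixed compact subset of the open right half-plane. Hence
$\|\log u\|_{0,0}\le C$. By \eqref{dist}, $\theta_x|_{\G_b}$ is supported in
$|x|\le C$, and by \eqref{hyp}, $\theta|_{\G_t}\in L^2$. Apply Lemma \ref{reg}
to $\theta$, absorb the $\cX^0$ norm of its traces by interpolation, and use the
Cauchy--Riemann equations for $\log\cT'$. This gives
\[
\|\log u\|_{s,0}\le C\big(1+|\theta_x|_{H^{s-3/2}(\p S)}\big),\qquad s\ge2.
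\]
For $s=2$ the right side is bounded by \eqref{thetax}, because $u$ is Lipschitz.
If $s\le k+1$ and the left side is bounded, \eqref{thetax} bounds $\theta_x$ in
$H^{s-1/2}(\p S)$. By induction we reach $s=k+2$.

On $\G_b$, $\theta=\vartheta(X)$ is now bounded in $H^{k+5/2}_{\rm loc}$. The
local estimate bounds $\theta$, and hence $\cT'$, in $H^{k+3}_{\rm loc}$ near
$\G_b$. By \eqref{thetax},
\begin{equation}\label{bottom}
|\theta_x|_{H^{k+2}(\G_b)}\le C.
\end{equation}

{\bf Step 2. The velocity.} The first estimate of Lemma \ref{reg}, applied to
$F\cT'$, gives $\|F\|_{0,m}\le C$. The second, applied to $\Im(F\cT')$ with
\eqref{hyp} and \eqref{kin}, shows that $\|F\|_{k+2,m}$ is finite. On $\G_t$ we
expand $\nu_\tau$ in \eqref{Dw}, and on $\G_b$ we differentiate
$\Im(e^{i\theta}F)=0$ twice:
\[
\Im(\cT'F'')=
\begin{cases}
-J^3(D_tw+\lambda w)-J^2\Im(q\,\cT''/\cT')&\text{on }\G_t,\\
-J\Im\big(2F'\p_xe^{i\theta}+F\p_x^2e^{i\theta}\big)&\text{on }\G_b.
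\end{cases}
\]
Also $|a_{w,i}|\le|D_tw|_{0,\ga}\le C\|F\|_{k+3/2,m}$ by \eqref{Dw}. So both
boundary values are bounded in $\cX^k_{m+1}$ by $C(1+\|F\|_{k+3/2,m})$. Lemma
\ref{reg} and the Cauchy--Riemann equations give the same bound for
$\|\cT'F''\|_{k+1/2,m+1}$. Thus
\[
\|F\|_{k+5/2,m}\le C(1+\|F\|_{k+3/2,m}),
\]
and interpolation with $\|F\|_{0,m}\le C$ gives the claim for $F$.

{\bf Step 3. The pressure.} Apply Lemma \ref{reg} to \eqref{P} with $p=2m$ and
$s=k+\frac72$, using Step 2 and \eqref{bottom}.
\end{proof}

\subsection{The possible weights}

\begin{lemma}\label{range}
If $\ma\not\equiv0$ at some time, then $2m\beta_i\le\mu$, that is,
\begin{equation}\label{spec}
2\ga+4\le\frac{\pi}{2\om_i},\qquad i=l,r.
\end{equation}
\end{lemma}

\begin{proof}
Let $h(x)=-\int_{-\om}^0H(x,y)\sin(\mu y)\,dy$. Proposition \ref{space} gives
$|h|\le C\al^{2m}$, and \eqref{H} gives $-h''+\mu^2h=\frac\mu2|F(\cdot,0)|^2$.
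Therefore
\[
h(x)=\frac14\int_\RR e^{-\mu|x-x'|}|F(x',0)|^2dx'
\ge\frac{e^{-\mu|x|}}4\int_\RR e^{-\mu|x'|}|F(x',0)|^2dx'.
\]
The last integral is positive, since otherwise $F$, $H$ and $P$ would vanish
identically. Let $x\to\pm\infty$.
\end{proof}

\subsection{Estimates for time derivatives}

\begin{proposition}\label{time}
Assume \eqref{spec}, and let $\cM+1/b_r\le K$ on a time interval. Then, almost
everywhere on that interval,
\[
|B|_{k+3/2,0}+\|\p_t\log u\|_{k+1,0}+\|\p_tF\|_{k+3/2,m}
+\|\p_tP\|_{k+3/2,2m}\le C(K).
\]
\end{proposition}

\begin{proof}
{\bf Step 1. The function $G$.} We first check that $\Im G$ is bounded. The
harmonic function $y^{t}=\Im\cT(t)^{-1}$ on $\Omega(t)$ equals $0$ on the
surface and $-\om$ on the bottom. By \eqref{dist} its gradient is at most
$C/d(X)$, while $|\zeta_t|\le C|F|\le Cd(X)$. Hence $|y^t-y^{t'}|\le C|t-t'|$ on
the boundary of $\Omega(t)\cap\Omega(t')$, and so inside. Since the time
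derivative of $y^t$ is $-\Im G$, we get $|\Im G|\le C$.

The Dirichlet data of $\Im G$ in \eqref{kin} are bounded in $\cX^{k+3/2}_\ep$.
Lemma \ref{solve} and the Cauchy--Riemann equations give
$\|\Im G\|_{k+2,\ep/2}+\|G'\|_{k+1,\ep/2}\le C$. So $G$ tends to real constants
$G_l,G_r$ at the two ends, with errors $O(\al^{\ep/2})$, and $|G_r-G_l|\le C$.
By \eqref{evol} the left limit of $\p_t\log u$ is $G_l$. The normalization
\eqref{normal} forces $G_l=0$ for almost every $t$. Therefore
\[
|G_r|+\|G-G_r\chi_r\|_{k+2,\ep/3}\le C.
\]
This bounds $B$. Since $\|H\|_{k+5/2,2m}\le C$ and $2m-1=m+\ep$, the equations
\eqref{evol} give the bounds for $\p_t\log u$ and $\p_tF$, and also
\begin{equation}\label{gain}
\|\p_tF-G_r\chi_rF'\|_{k+3/2,\,m+\ep/3}\le C.
\end{equation}

{\bf Step 2. The pressure.} By \eqref{H} and the maximum principle for
$H(t)-H(t')$, the function $\p_tH$ is bounded. So is
$U=\p_tH-G_r\chi_rH_x$, which solves
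\[
\Delta U=-G_r[\Delta,\chi_r]H_x,\qquad
U|_{\G_t}=\Re\big(\overline F(\p_tF-G_r\chi_rF')\big),\qquad U_y|_{\G_b}=0.
\]
The source has bounded support and is bounded in $H^{k+1/2}$. By \eqref{gain},
Lemma \ref{solve} applies with $p=2m$, $p'=2m+\ep/3$ and $s=k+\frac32$. It
bounds $U$, and hence $\p_tP=U+G_r\chi_rH_x-\Re(\overline F\p_tF)$, in
$\cX^{k+3/2}_{2m}$.
\end{proof}

\subsection{The equation for the curvature}
Put $\dot w=D_tw-\al^\ga a_w$, so that $\dot w\in\al^\ga H^k$.

\begin{proposition}\label{curv}
Under the assumptions of Proposition \ref{time},
\[
D_t\dot w+\ma J^{-2}N(Jw)=R,\qquad|\al^{-\ga}R|_{H^k}\le C(K).
\]
\end{proposition}

\begin{proof}
Let $A=J\ma=-P_y|_{\G_t}$ and $\sigma=\log J$. By Proposition \ref{space}, the
following functions on $\G_t$ are bounded in the spaces shown:
\[
A\in\cX^{k+2}_{2m},\qquad\sigma_x\in\cX^{k+1/2}_0,\qquad
q\in\cX^{k+1}_{m-1},\qquad w\in\cX^{k+1/2}_{-1}.
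\]
We compute
\[
\ma_{\tau\tau}=J^{-3}\big(A_{xx}-3A_x\sigma_x+2A\sigma_x^2\big)
-\ma J^{-2}\sigma_{xx}.
\]
The function $\theta_x\in H^{k+1}(S)$ is harmonic and equals $Jw$ on $\G_t$. The
Cauchy--Riemann equations and the Fourier transform in $x$ give
\[
\sigma_{xx}=\p_y\theta_x=N(Jw)+\operatorname{sech}(\om D)(\theta_{xy}|_{\G_b})
\qquad\text{on }\G_t,
\]
and the last term is bounded in $H^k$. Insert these formulas in \eqref{DDw}.
Every term other than $-\ma J^{-2}N(Jw)$ is bounded in $\cX^k_{2m-3}$. This
space embeds in $\al^\ga H^k$, because $2m-3=\ga+\ep$.

It remains to treat $D_t(\al^\ga a_w)$. By the above, $D_t^2w$ is bounded in
$\al^\ga H^{k-1}$. So $\p_tD_tw=D_t^2w-B\p_xD_tw$ is bounded in $\cX^{k-1}_\ga$,
and the limits $a_{w,i}$ are Lipschitz in time. Thus $D_t(\al^\ga a_w)$ is
bounded in $\cX^k_\ga$. Its weighted limits are those of $D_t^2w$, which vanish.
\end{proof}

\section{A priori estimates}\label{energy}

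Put $\ha=\al^{-2\ga-3}\ma$ and $\rho=(\ma/J)^{1/2}=\al^\ep(\ha/|u|)^{1/2}$. For
$0\le j\le k$ let
\[
f_j=\al^{-\ga}\rho\,\p_x^jw,\qquad g_j=\al^{-\ga}\p_x^j\dot w.
\]
The energy of \cite[Section 5]{M} is
\[
\cE=\sum_{j=0}^k\Big(|g_j|_{L^2}^2+|f_j|_{L^2}^2+(Nf_j,f_j)\Big)+E_{\rm low}.
\]

\begin{theorem}\label{main}
Let $k\ge2$ be an integer, $\ga>-1$ and $L,a_0>0$. Consider a solution of finite
energy on $[0,T]$ with
\[
\cM(0)\le L,\qquad\ha(0,\cdot)\ge a_0.
\]
There are $T^*>0$ and $C$ such that, for $0\le t\le\min\{T,T^*\}$, we have
$\ha\ge a_0/2$ and
\begin{gather}
|\cE(t)-\cE(0)|\le Ct,\label{est}\\
\cM(t)+\|\cT'\|_{k+2,1}+\|v\|_{k+5/2,\ga+2}+\|P\|_{k+7/2,2\ga+4}\le C.
\label{bounds}
\end{gather}
These constants depend only on $L$, $a_0$, $k$, $\ga$ and the bottom, and, in
the single case $2\ga+4=\pi/(2\om_r)$, on a lower bound for $b_r(0)$.
\end{theorem}

\begin{remark}\label{compare}
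Estimate \eqref{est} implies the inequality
$\cE(t)\le\cE(0)+\int_0^t\mathcal P(\cE)$ of \cite[Theorem 2]{M}, with the
polynomial $\mathcal P(\cE)=C(1+\cE)$. Estimate \eqref{bounds} and the
hypothesis \eqref{hyp} give the membership in the set $\Lambda(T,k)$ asserted
there. The upper bounds on $k$ and $\ga$ in \cite{M} are not assumed. Three
conventions should be made explicit.

(1) Both results are a priori estimates. In \cite[Section 4.3]{M} the estimates
are derived for solutions that already lie in $\Lambda(T,k)$, with
$J\approx\al$. Definition \ref{class} keeps only a qualitative part of this.

(2) The bottom, $a_0$, the slope of the surface and $1/b_r$ are not displayed in
\cite[Theorem 2]{M}, but they enter its proof. The last two are treated as
bounded in terms of $L$; see Proposition 1 and the proof of Corollary 1 there.
For the slope this has to be part of the meaning of $L$, which is why we put it
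in $\cM$. Indeed, the other terms of $\cM$ stay bounded when the tangent becomes
vertical at an interior point near which $v\cdot n=0$. For $1/b_r$ we prove the
bound in Lemma \ref{br}, except for the one value of $\ga$ named in the theorem.
At that value we do not derive it from $L$, and keep it as a datum.

(3) We read the order $k+\frac52$ for the gradient of $\Phi$ in
\cite[Definition 1]{M} as referring to the physical gradient $v$. For the
gradient in the strip, which is given by $F\cT'$, \eqref{bounds} yields the
order $k+2$. These are the orders obtained in \cite[Propositions 10, 11]{M}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{range} at $t=0$ gives \eqref{spec}. In Steps 1 and 2 we work on an
interval where
\begin{equation}\label{K}
\cM+1/b_r\le K,\qquad\ha\ge1/K,
\end{equation}
and all bounds depend only on $K$.

{\bf Step 1. The lower-order energy.} By Propositions \ref{space} and
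\ref{time}, the functions $\log u$, $\al^{-m}F$ and $\al^{-2m}P$ are bounded and
Lipschitz in time with values in $\cX^3$. The same then holds on $\G_t$, with
values in $\cX^1$, for $\ha$, $\tan\theta$ and
$\al^{-m}\zeta_t=-\Im(\al^{-m}Fu)/\Re u$. The maps $V\mapsto V^\circ,V_l,V_r$
are linear and bounded, so $E_{\rm low}$ is Lipschitz. The lower bound for $\ha$
has not been used here.

{\bf Step 2. The higher-order energy.} The functions $B$, $\rho$ and
$\phi=\al^{-\ga}\rho/J$ are bounded in $\cX^{k+3/2}\subset\cX^{7/2}$. The
functions $D_t\log\rho$ and $D_t\log\al$ are bounded in $\cX^1$. Since
$\al^{-\ga}\ma J^{-2}=\rho\phi$, Proposition \ref{curv} shows that $(f_j,g_j)$
solves \eqref{sym} with
\begin{align*}
r_1={}&f_jD_t\log(\al^{-\ga}\rho)
+\al^{-\ga}\rho\big([B\p_x,\p_x^j]w+\p_x^j(\al^\ga a_w)\big),\\
r_2={}&g_jD_t\log\al^{-\ga}+\al^{-\ga}\big([B\p_x,\p_x^j]\dot w+\p_x^jR\big)\\
&-\al^{-\ga}[\p_x^j,\ma J^{-2}]N(Jw)-\rho\phi N[\p_x^j,J]w
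+\rho[N,\phi](J\p_x^jw).
\end{align*}
The operator $[B\p_x,\p_x^j]$ has order $j$ and coefficients in $\cX^{3/2}$. The
term containing $a_w$ lies in $\cX^1_\ep\subset H^1$. Hence $r_1$ is bounded in
$H^{1/2}$, and the first line of $r_2$ is bounded in $L^2$. In the second line,
$\al^{-\ga}[\p_x^j,\ma J^{-2}]$ has order $j-1$ and bounded coefficients, and
$N(Jw)\in H^{k-1/2}$. Next, $[\p_x^j,J]w$ is bounded in $H^{3/2}$ by the Leibniz
rule. Finally, $[N,\phi]$ is bounded on $L^2$ by Lemma \ref{comm}. Lemma
\ref{linear} and Step 1 now show that $\cE$ is Lipschitz with constant $C(K)$.

{\bf Step 3. Closing the estimate.} As long as $\inf\ha>0$, define
\[
\cY(t)=\cE(t)+|\log\ha|_{1,0}+|\log u|_{1,0}+|\tan\theta|_{1,0},
\]
with norms on $\G_t$. A bound for $\cY$ controls the slope, $1/b_r$ and $1/\ha$.
Since
\[
\al\p_x^jw=(|u|/\ha)^{1/2}f_j,\qquad
|f|_{L^2}^2+(Nf,f)\approx|f|_{H^{1/2}}^2,
\]
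it also controls $\cM$. Conversely, Lemma \ref{br} below and Proposition
\ref{space} give $\cY(0)\le K_0$, where $K_0$ depends only on the quantities
listed in the theorem.

On any interval where $\cY\le K_0+1$ we thus have \eqref{K} with $K=K(K_0)$. By
Steps 1 and 2, $\cY$ and $\inf\ha$ are Lipschitz there, with a constant
$C_1=C_1(K_0)$. The same steps, with the finite bound of Definition \ref{class},
show that $\inf\ha$ is continuous on $[0,T]$ and that $\cY$ is continuous
wherever $\inf\ha>0$. By continuity, $\cY\le K_0+1$ and $\ha\ge a_0/2$ up to the
time $\min\{T,T^*\}$, where
\[
T^*=\min\{1,a_0/2\}/C_1.
\]
Step 2 now gives \eqref{est}, and Proposition \ref{space} gives \eqref{bounds}.
\end{proof}

The last lemma serves only to remove $b_r(0)$ from the constants.

\begin{lemma}\label{br}
Under the assumptions of Theorem \ref{main}, if $2\ga+4\ne\pi/(2\om_r)$, then
$b_r(0)^3\ge a_0/C(L)$.
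\end{lemma}

\begin{proof}
We work at $t=0$. With $v_n=\zeta_t\cos\theta$ we have
$\overline F=(\Phi_\tau+iv_n)e^{i\theta}$ on $\G_t$, and \eqref{Dw} becomes
$D_tw=\p_\tau^2v_n+w^2v_n+\Phi_\tau w_\tau$. Fix a nonzero test function
$\phi\ge0$ on $I=(C_0+1,C_0+2)$. Then
\[
\int_I\phi\,D_tw\,J\,dx
=\int_I\big((\phi_{\tau\tau}+w^2\phi)v_n-\Phi\,(\phi w_\tau)_\tau\big)J\,dx.
\]
By Lemma \ref{map}, $\log J$ is bounded in $W^{1,\infty}(I)$ by $C(L)$. The
bound $\cM(0)\le L$ controls $w$ in $H^2(I)$, $v_n$ in $L^2(I)$, and the trace
of $\Phi$ in $L^2(I)$ modulo constants. So the integral is bounded by $C(L)$.
Since $|\al^{-\ga}D_tw-a_{w,r}|_{L^2(I)}\le L$, we get $|a_{w,r}|\le C(L)$.

Now let $x\to+\infty$, as Proposition \ref{space} allows. Being holomorphic, $F$
has a weighted limit of the form $ce^{-im\beta_ry}$. By \eqref{kin},
$ce^{i(m+1)\om_r}$ is real. Also $0<(m+1)\om_r<2m\om_r<\pi/2$ by \eqref{spec}
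and our assumption. From \eqref{Dw},
\[
|a_{w,r}|=m(m-1)\beta_r^2\,b_r^{-2}|c|\sin\big((m+1)\om_r\big),
\]
so $|c|\le C(L)b_r^2$. By \eqref{H}, the weighted limit of $H$ is
$\frac12|c|^2\cos(2m\beta_r(y+\om))/\cos(2m\om_r)$, while that of $|F|^2$ does
not depend on $y$. Consequently
\[
a_0\le\lim_{x\to+\infty}\ha=m\beta_r\tan(2m\om_r)\,|c|^2/b_r\le C(L)b_r^3.
\qedhere
\]
\end{proof}

\end{document}
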